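\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{intrormk}{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathrm{k}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{C^*Alg}}
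\newcommand{\map}{\mathrm{map}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}

\title{L-theory of real $C^*$-algebras by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula $\L(A)\simeq \k(A)\otimes_{\ko}\L(\R)$ of Land, Nikolaus and Schlichting for the L-theory spectrum of an arbitrary real $C^*$-algebra $A$, and of their description of the L-groups. Ranicki's excision theorem and two elementary facts about forms allow one to resolve $A$ by sums of copies of $\R$, for which the formula is immediate. No Grothendieck--Witt spectra or higher algebraic K-theory are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real $C^*$-algebra $A$ has a topological K-theory spectrum $\K(A)$ and, being a ring with involution, a projective algebraic L-theory spectrum $\L(A)$. We write $\k(A)$ and $\ell(A)$ for their connective covers. The subject of this paper is the theorem that recovers $\L(A)$ from $\k(A)$.

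For complex algebras, the groups $\K_n(A)$ and $\L_n(A)$ are isomorphic by work of Karoubi, Miller and Rosenberg \cite{Karoubi,Miller,Rosenberg}. Land and Nikolaus \cite{LN} constructed a multiplicative transformation $\k\to\L$ in the complex case, and treated the real case after inverting $2$. The integral problem for real algebras was solved by Land, Nikolaus and Schlichting \cite{LNS}; see \cite{BLP} for a survey of the surrounding theory. Our aim is a simpler proof of their two main results.

From now on all $C^*$-algebras are real, and they need be neither unital nor separable. We put $\ko=\k(\R)$ and $\ku=\k(\C)$, and let $\eta$ be the generator of $\pi_1\ko$.

\begin{introthm}[{\cite[Theorem A]{LNS}}]\label{ThmA}
The space of lax symmetric monoidal transformations $\tau\colon\k\to\L$ is contractible. For every $C^*$-algebra $A$, the $\L(\R)$-linear extension of $\tau_A$ is an equivalence
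\[ \k(A)\otimes_\ko\L(\R)\stackrel{\simeq}{\lto}\L(A). \]
\end{introthm}

\begin{introthm}[{\cite[Theorem B]{LNS}}]\label{ThmB}
The L-groups of a $C^*$-algebra $A$ are given, naturally in $A$, by
\begin{enumerate}
\item $\L_0(A)\cong\K_0(A)$,
\item $\L_1(A)\cong\coker(\eta\colon\K_0(A)\to\K_1(A))$,
\item $\L_2(A)\cong\ker(\eta\colon\K_6(A)\to\K_7(A))$,
\item $\L_3(A)\cong\K_7(A)$.
\end{enumerate}
\end{introthm}

The proof of Theorem~\ref{ThmA} in \cite{LNS} goes through hermitian K-theory. It starts from the fibre sequence relating algebraic K-theory, Grothendieck--Witt theory and L-theory, and uses the results of \cite{Schlichting} to obtain a topological version $\k_{hC_2}\to\GW_{\mathrm{top}}\to\L$. The homotopy limit theorem of \cite{KSW} and the known comparison away from $2$ then show that $\L$ is KK-invariant. Finally, $\tau_{\geq0}\GW_{\mathrm{top}}$ is identified with $\k\oplus\k$, and the $C_2$-action and the hyperbolic map are analysed. A variant outlined in \cite[Remark 3.7]{LNS} obtains KK-invariance from a group completion model of $\GW_{\mathrm{top}}$ instead, and keeps the other steps.

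We work with L-theory alone. The starting point is that $\k$ and $\ell$, although not exact, are both exact on the extensions that are surjective on $\K_0$, and that there are enough such extensions to shift dimensions. We do this twice. Shifting along suspensions reduces the following statement, which contains KK-invariance, to the surjectivity of $\K_0\to\L_0$.

\begin{introthm}\label{ThmC}
A $*$-homomorphism that induces an equivalence on $\K$ induces an equivalence on $\L$.
\end{introthm}

Given this, the existence and uniqueness of $\tau$ are formal, as in \cite{LN}. Let $Q(A)$ be the cofibre of $\k(A)\otimes_\ko\ell(\R)\to\ell(A)$. It is connective, and it vanishes on sums of copies of $\R$. By mapping such a sum onto generators of $\K_0$, we find for every $A$ an algebra $A'$ with $Q(A)\simeq\Sigma Q(A')$. So $Q(A)$ is infinitely connective, hence zero, and Theorem~\ref{ThmA} follows.

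\begin{intrormk}
Beyond the structure needed to state Theorem~\ref{ThmA} and the value of $\L_*(\R)$, we quote two facts about L-theory: its description by forms and formations, and excision. Both are due to Ranicki and hold for all rings with involution containing $\frac12$. Excision is also an input to \cite{LNS}. We assume no earlier comparison of K- and L-theory, not even for complex algebras. The homotopy limit theorem for Banach algebras \cite[Theorem C]{LNS} is neither used nor reproved.
\end{intrormk}

\subsection*{Sources of the method}
Resolving a $C^*$-algebra by one with free K-theory is Schochet's method of geometric resolutions \cite{Schochet}, which goes back to Atiyah \cite{Atiyah}. We use it in the manner of the Eilenberg--Watts theorem on right exact functors. Ranicki's excision theorem was applied to $C^*$-algebras and their suspensions in \cite[\S4]{LN}. Of our two lemmas on forms, Lemma~\ref{lem:L0} is the easy half of a well-known isomorphism \cite[Theorem 1.6]{Rosenberg}. Lemma~\ref{lem:local} rests on the classical square root argument for nearby forms, and takes the place of the homotopy invariance statement \cite[Proposition 3.2]{LNS}. The passage from Theorem~\ref{ThmA} to Theorem~\ref{ThmB} is a shortened version of the one in \cite[\S4]{LNS}.

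\section{Preliminaries}

This section fixes notation and states the results that we quote.

\subsection{$C^*$-algebras}
Let $\CAlg$ be the category of $C^*$-algebras and $*$-homomorphisms, with the maximal tensor product. We write $A^+$ for the unitalisation of $A$ and $SA=C_0((0,1),A)$ for its suspension. For a set $I$, we let $c_0(I)$ be the algebra of functions $I\to\R$ vanishing at infinity.

We use the standard properties of topological K-theory \cite{Schroeder}. It is homotopy invariant and $8$-periodic, preserves filtered colimits, and takes extensions to fibre sequences. It inverts the corner embedding $A\to A\otimes\mathbb K(H)$, where $\mathbb K(H)$ denotes the compact operators on a non-zero real Hilbert space. A \emph{K-equivalence} is a $*$-homomorphism inverted by $\K$.

\begin{definition}
A functor $F\colon\CAlg\to\Sp$ to spectra is \emph{admissible} if $F(0)=0$, if it inverts homotopy equivalences, and if $F(J)\to F(B)\to F(A)$ is a fibre sequence for every extension $0\to J\to B\to A\to0$ such that $\K_0(B)\to\K_0(A)$ is surjective.
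\end{definition}

An admissible functor is exact on split extensions, and so preserves finite products. A fibre sequence of spectra remains one on connective covers if its second map is surjective on $\pi_0$. Hence $\k$ is admissible, as is $\K$.

The mapping cylinder and the mapping cone of $f\colon B\to A$ are
\[ Z_f=\{(b,\gamma)\in B\times C([0,1],A)\mid\gamma(0)=f(b)\}\quad\text{and}\quad C_f=\ker(\ev_1\colon Z_f\to A). \]

\begin{Lemma}\label{lem:cone}
If $F$ is admissible and $f\colon B\to A$ is surjective on $\K_0$, then the fibre of $F(f)$ is equivalent to $F(C_f)$.
\end{Lemma}
\begin{proof}
The map $f$ is the composite of the homotopy equivalence $B\to Z_f$ given by constant paths and the surjection $\ev_1$. In particular $\ev_1$ is surjective on $\K_0$. Now apply $F$ to $0\to C_f\to Z_f\to A\to0$.
\end{proof}

\subsection{KK-theory}
We need KK-theory only to construct $\tau$, and use the same set-up as \cite{LNS}, which comes from \cite[\S3 and \S5]{LN}. The $\infty$-category $\KK$ is the symmetric monoidal localisation of the category of separable $C^*$-algebras at the KK-equivalences. It is stably symmetric monoidal, and the localisation functor preserves finite products. For separable $A$ one has $\K(A)=\map_\KK(\R,A)$. In general, $\K(A)$ is the filtered colimit of the K-theory spectra of the separable subalgebras of $A$.

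The multiplicative Yoneda lemma \cite[\S6]{Nikolaus}, see also \cite[\S3.3]{LN}, says that the connective mapping spectrum functor out of the unit, here $\k$, is initial among the lax symmetric monoidal functors $\KK\to\Sp_{\geq0}$ that preserve finite products. We use it in the following form.

\begin{Prop}\label{prop:initial}
Let $F\colon\CAlg\to\Sp$ be a lax symmetric monoidal functor that preserves finite products and inverts K-equivalences. Then the space of lax symmetric monoidal transformations $\k\to F$ is contractible.
\end{Prop}
\begin{proof}
The functor $\k$ is left Kan extended from separable algebras. Left Kan extension along a symmetric monoidal functor remains left adjoint to restriction on lax symmetric monoidal functors \cite[\S3.1.3]{HA}, \cite[\S3]{Nikolaus}. We may therefore restrict to separable algebras. Since $\k$ is connective, we may also replace $F$ by $\tau_{\geq0}F$. Every KK-equivalence is a K-equivalence, so $F$ descends to a product preserving lax symmetric monoidal functor on $\KK$, and the space in question can be computed there. It is contractible by the multiplicative Yoneda lemma.
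\end{proof}

\subsection{L-theory}
For a unital ring $R$ with involution and $\frac12\in R$, let $\L(R)$ be the $4$-periodic projective L-theory spectrum; its symmetric and quadratic versions agree. For a $C^*$-algebra one sets
\[ \L(A)=\fib\big(\L(A^+)\to\L(\R)\big). \]
This is a natural direct summand of $\L(A^+)$, and it agrees with the L-theory of the ring $A$ when $A$ is unital. The functor $\L\colon\CAlg\to\Sp$ is lax symmetric monoidal \cite[\S2.2 and Appendix]{LN}, and $\L_*(\R)=\Z[b^{\pm1}]$ with $|b|=4$.

Let $\varepsilon=\pm1$. An \emph{$\varepsilon$-form} $(P,\varphi)$ over $R$ is a finitely generated projective right module with a nonsingular sesquilinear pairing satisfying $\varphi(y,z)=\varepsilon\varphi(z,y)^*$. A \emph{Lagrangian} is a direct summand $V\subseteq P$ with $V=V^\perp$. Every Lagrangian has a Lagrangian complement.\footnote{Write $P=V\oplus E$ and define $h\colon E\to V$ by $\varphi(y,hz)=\frac12\varphi(y,z)$ for $y,z\in E$. Then $\{z-hz\mid z\in E\}$ is such a complement.} An \emph{$\varepsilon$-formation} $(P,\varphi;V,W)$ is an $\varepsilon$-form with two Lagrangians.

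\begin{Thm}[Ranicki {\cite[\S5]{Ranicki80}, \cite[\S1.6]{Ranicki81}}]\label{thm:forms}
Let $\varepsilon=(-1)^j$. Naturally in $R$, the group $\L_{2j}(R)$ is the Witt group of $\varepsilon$-forms and $\L_{2j+1}(R)$ is the Witt group of $\varepsilon$-formations. In the latter, the classes $[V,W]$ of formations on a fixed form $(P,\varphi)$ satisfy
\begin{equation}\label{eq:relations}
[V,V']+[V',V'']=[V,V''],\qquad\text{and}\qquad[V,W]=0\ \text{ if }\ P=V\oplus W.
\end{equation}
\end{Thm}

\begin{Thm}[Ranicki {\cite[Proposition 6.3.1]{Ranicki81}}, see also {\cite[Theorem 4.2]{LN}}]\label{thm:excision}
Consider a pullback square
\[\begin{tikzcd} R\ar[r]\ar[d] & T\ar[d,"q"]\\ R'\ar[r] & T' \end{tikzcd}\]
of unital rings with involution containing $\frac12$. If $q$ and $\K_0(q)$ are surjective, then $\L$ takes it to a pullback square of spectra.
\end{Thm}

\section{Proof of Theorem \ref{ThmC}}

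In the terminology just introduced, the statement to be proved reads as follows.

\begin{Thm}\label{thm:invariance}
The functor $\L\colon\CAlg\to\Sp$ inverts K-equivalences.
\end{Thm}

We begin with the two facts about forms mentioned in the introduction.

\begin{Lemma}\label{lem:L0}
There is a natural surjection $\K_0(A)\to\L_0(A)$.
\end{Lemma}
\begin{proof}
By passing to summands of the groups of $A^+$, it suffices to treat unital algebras and unital maps. Send a projection $p\in M_m(A)$ to the module $pA^m$ with the form $y^*z$. This is additive, and Murray--von Neumann equivalent projections give isometric forms. So we obtain a natural homomorphism.

Up to isometry, any hermitian form is given by $y^*hz$ on some $pA^m$, where $h$ is self-adjoint and invertible in $pM_m(A)p$. Functional calculus gives $h=|h|^{1/2}(p_+-p_-)|h|^{1/2}$ for orthogonal projections $p_\pm$ with sum $p$. Hence the class of the form is the image of $[p_+]-[p_-]$.
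\end{proof}

\begin{Lemma}\label{lem:local}
Let $A$ be a unital $C^*$-algebra, $X$ a compact Hausdorff space, and $x\in\L_n(C(X,A))$. Every $s\in X$ has a closed neighbourhood $U$ such that $x|_U$ lies in the image of the map $\L_n(A)\to\L_n(C(U,A))$ induced by the constant functions.
\end{Lemma}
\begin{proof}
Write $R=C(X,A)$. We are free to shrink $X$ to a closed neighbourhood of $s$. A subscript $s$ denotes base change along $\ev_s\colon R\to A$, and \emph{constant} means obtained by base change along $A\to R$.

\emph{Modules.} Let $P=eR^m$ for an idempotent $e$. The endomorphisms of $P$ form the Banach algebra $eM_m(R)e$ of matrix valued functions on $X$. Thus an endomorphism $u$ with $u_s=1$ satisfies $\|u-1\|<1$ after shrinking $X$, and is then invertible. This implies:
\begin{itemize}
\item[$(*)$] A map $f$ of finitely generated projective $R$-modules for which $f_s$ is invertible becomes invertible after shrinking $X$.
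\end{itemize}
Indeed, lift $f_s^{-1}$ to a map $g$ by projectivity, and take $u=fg$ and $u=gf$. Applying $(*)$ to a lift $P_s\otimes_AR\to P$ of the identity of $P_s$, we may assume that any given $P$ is constant.

\emph{Forms.} Let $\varphi$ be an $\varepsilon$-form on a constant module $P$, and let $\psi$ be the constant form with value $\varphi_s$. Define $u$ by $\varphi(y,z)=\psi(y,uz)$. Then $u$ is self-adjoint for $\psi$ and $u_s=1$, so we may assume $\|u-1\|<1$. The binomial series
\[ v=\sum_{j\geq0}\binom{1/2}{j}(u-1)^j \]
converges to a square root of $u$. It is invertible, and it is self-adjoint for $\psi$ because it is a limit of real polynomials in $u$. Therefore $\varphi(y,z)=\psi(vy,vz)$, and $\varphi$ is isometric to a constant form. By Theorem~\ref{thm:forms}, this settles the case of even $n$.

\emph{Formations.} For odd $n$, represent $x$ by a formation $(P,\varphi;V,W)$. By the above we may take $(P,\varphi)$ to be constant. Choose Lagrangian complements of $V_s$ and $W_s$, and let $V'$ and $W'$ be the corresponding constant Lagrangians of $P$. By $(*)$, after shrinking $X$ we have $P=V\oplus V'=W\oplus W'$. Now \eqref{eq:relations} gives
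\[ x=[V,V']+[V',W']+[W',W]=[V',W'], \]
which is the class of a constant formation.
\end{proof}

\begin{Cor}\label{cor:properties}
\leavevmode
\begin{enumerate}
\item The functors $\L$ and $\ell$ are admissible.
\item For every set $I$, the coordinate inclusions induce an equivalence $\bigoplus_I\L(\R)\to\L(c_0(I))$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) Clearly $\L(0)=0$. For $x\in\L_n(C([0,1],A^+))$, the function $t\mapsto\ev_t(x)$ is locally constant by Lemma~\ref{lem:local}, hence constant. A homotopy $B\to C([0,1],A)$ extends to a unital map $B^+\to C([0,1],A^+)$. So homotopic maps agree on L-groups, and $\L$ inverts homotopy equivalences.

Let $0\to J\to B\to A\to0$ be an extension with $\K_0(B)\to\K_0(A)$ surjective. Then Theorem~\ref{thm:excision} applies to $J^+=B^+\times_{A^+}\R$. Taking fibres over $\L(\R)$ shows that $\L(J)\to\L(B)\to\L(A)$ is a fibre sequence. It remains one on connective covers, since $\L_0(B)\to\L_0(A)$ is surjective by Lemma~\ref{lem:L0}.

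(2) The coordinate projections show that the map is injective on homotopy groups. For surjectivity, note that $c_0(I)^+=C(I\cup\{\infty\},\R)$, and that a class $x\in\L_n(c_0(I))$ has value $0$ at $\infty$. By Lemma~\ref{lem:local} it vanishes on a neighbourhood of $\infty$. That is, it maps to zero in $\L_n(c_0(I\setminus I_0))$ for some finite $I_0\subseteq I$. Since $c_0(I)=\R^{I_0}\times c_0(I\setminus I_0)$ and $\L$ preserves finite products, $x$ comes from $\bigoplus_{I_0}\L_n(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
Suppose first that $\K(A)=0$. Then $0\to A$ is surjective on $\K_0$ and has mapping cone $SA$, so Lemma~\ref{lem:cone} gives $\L(SA)\simeq\Omega\L(A)$. As $\K(SA)=0$ too, we can iterate and obtain
\[ \L_n(A)\cong\L_0(S^nA)\qquad\text{for all }n\geq0. \]
This group is a quotient of $\K_0(S^nA)=0$ by Lemma~\ref{lem:L0}. By periodicity, $\L(A)=0$.

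Now let $f$ be a K-equivalence. Then $\K(C_f)=0$, so $\L(C_f)=0$. By Lemma~\ref{lem:cone}, this is the fibre of $\L(f)$.
\end{proof}

\section{Proof of Theorems \ref{ThmA} and \ref{ThmB}}

We prove Theorem~\ref{ThmA} together with its connective version, as it is stated in \cite[Theorem 4.1]{LNS}.

\begin{Thm}\label{thm:main}
The space of lax symmetric monoidal transformations $\tau\colon\k\to\L$, or equivalently $\k\to\ell$, is contractible. For every $C^*$-algebra $A$, both induced maps
\[ \k(A)\otimes_\ko\ell(\R)\lto\ell(A)\qquad\text{and}\qquad\k(A)\otimes_\ko\L(\R)\lto\L(A) \]
are equivalences.
\end{Thm}

The key is a vanishing criterion in which L-theory plays no role.

\begin{Prop}\label{prop:vanishing}
Let $Q\colon\CAlg\to\Sp$ be an admissible functor that inverts K-equivalences and takes connective values. If $Q(c_0(I))=0$ for every set $I$, then $Q=0$.
\end{Prop}
\begin{proof}
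It suffices to find for every $A$ an algebra $A'$ with $Q(A)\simeq\Sigma Q(A')$. Induction on $n$ then shows that all values of $Q$ are $n$-connective for every $n$.

Since $Q(\R)=0$, the split extension $0\to A\to A^+\to\R\to0$ gives $Q(A)\simeq Q(A^+)$. So we may assume that $A$ is unital. Choose a non-empty family of projections $p_i\in M_{m_i}(A)$, $i\in I$, whose classes generate $\K_0(A)$, and let $H$ be the Hilbert sum of the spaces $\R^{m_i}$. Placed in the diagonal blocks, the $p_i$ are mutually orthogonal projections in $A\otimes\mathbb K(H)$. They define a $*$-homomorphism
\[ f\colon c_0(I)\lto A\otimes\mathbb K(H),\qquad\lambda\longmapsto\sum_{i\in I}\lambda_ip_i, \]
which is surjective on $\K_0$. The corner embedding of $A$ is a K-equivalence, so Lemma~\ref{lem:cone} gives a fibre sequence
\[ Q(C_f)\lto Q(c_0(I))\lto Q(A\otimes\mathbb K(H))\simeq Q(A). \]
The middle term is zero, and we can take $A'=C_f$.
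\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\L$ preserves finite products by Corollary~\ref{cor:properties}(1) and inverts K-equivalences by Theorem~\ref{thm:invariance}. Thus Proposition~\ref{prop:initial} gives the first assertion.

Let $Q(A)$ be the cofibre of the natural map $\mu_A\colon\k(A)\otimes_\ko\ell(\R)\to\ell(A)$. The source and the target of $\mu$ are admissible, invert K-equivalences and take connective values. For the source this follows from the same properties of $\k$, and for the target it was proved in the previous section. Hence $Q$ has these three properties.

The map $\mu_\R$ is the canonical equivalence $\ko\otimes_\ko\ell(\R)\simeq\ell(\R)$. By continuity of K-theory and Corollary~\ref{cor:properties}(2), the coordinate inclusions identify $\mu_{c_0(I)}$ with $\bigoplus_I\mu_\R$. So $Q(c_0(I))=0$, and Proposition~\ref{prop:vanishing} shows that $\mu_A$ is an equivalence for every $A$.

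Finally, $\ell(A)[b^{-1}]\simeq\L(A)$ for every $A$, since $b$ has positive degree and acts invertibly on $\L(A)$. The second map of the theorem is therefore obtained from the $\ell(\R)$-linear map $\mu_A$ by inverting $b$.
\end{proof}

\begin{Rmk}
The same argument gives $\k(A)\otimes_\ko F(\R)\simeq F(A)$ for any admissible lax symmetric monoidal functor $F$ with connective values that inverts K-equivalences and for which $\bigoplus_IF(\R)\to F(c_0(I))$ is always an equivalence.
\end{Rmk}

It remains to compute homotopy groups. Below, $\otimes$ stands for $\otimes_\ko$. We use Wood's cofibre sequence of $\ko$-modules (see e.g.\ \cite{Mathew})
\begin{equation}\label{eq:wood}
\Sigma\ko\stackrel{\eta}{\lto}\ko\stackrel{c}{\lto}\ku,
\end{equation}
where $c$ is complexification. Recall also that $c$ sends the real Bott element to $\beta^4$, where $\beta\in\pi_2\ku$ is the complex one.

\begin{proof}[Proof of Theorem \ref{ThmB}]
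Consider the $\ko$-module\footnote{It plays the role that the connective quaternionic K-theory spectrum has in \cite[\S4]{LNS}.}
\[ Y=\cofib\big(\beta c\colon\Sigma^2\ko\lto\ku\big). \]
Since $\beta c$ is bijective on $\pi_2$, we have $\pi_0Y=\Z$ and $\pi_1Y=\pi_2Y=\pi_3Y=0$. So both truncation maps $Y\to H\Z\leftarrow\ell(\R)$ have $4$-connective fibres. This persists after tensoring with the connective module $\k(A)$, and Theorem~\ref{thm:main} yields
\[ \L_n(A)\cong\pi_n(\k(A)\otimes Y)\qquad\text{for }0\leq n\leq3. \]
We compute these groups from the cofibre sequence
\begin{equation}\label{eq:Y}
\Sigma^2\k(A)\stackrel{\beta c}{\lto}\k(A)\otimes\ku\lto\k(A)\otimes Y.
\end{equation}
For $n=0,1$ it gives $\L_n(A)\cong\pi_n(\k(A)\otimes\ku)$. By \eqref{eq:wood} these groups are $\K_0(A)$ and $\K_1(A)/\eta\K_0(A)$, which proves (1) and (2).

In the other two degrees we can pass to periodic K-theory. The $\ko$-module $\ku$ has cells in dimensions $0,2$, and $Y$ has cells in dimensions $0,2,3$. Hence $(\tau_{<0}\K(A))\otimes\ku$ has no homotopy above degree $1$, and $(\tau_{<0}\K(A))\otimes Y$ has none above degree $2$. It follows that
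\begin{equation}\label{eq:periodic}
\pi_2(\k(A)\otimes\ku)\cong\pi_2(\K(A)\otimes\ku)\qquad\text{and}\qquad\pi_3(\k(A)\otimes Y)\cong\pi_3(\K(A)\otimes Y).
\end{equation}
Moreover, $\beta$ acts invertibly on $\K(A)\otimes\ku$, because the real Bott element acts invertibly on $\K(A)$. So \eqref{eq:Y}, \eqref{eq:periodic} and \eqref{eq:wood} give
\[ \L_2(A)\cong\coker\big(c\colon\K_0(A)\to\pi_0(\K(A)\otimes\ku)\big)\cong\ker\big(\eta\colon\K_{-2}(A)\to\K_{-1}(A)\big). \]
For the same reason,
\[ \K(A)\otimes Y\simeq\Sigma^2\cofib\big(c\colon\K(A)\to\K(A)\otimes\ku\big)\simeq\Sigma^4\K(A), \]
so that $\L_3(A)\cong\K_{-1}(A)$ by \eqref{eq:periodic}. Bott periodicity turns these into (3) and (4). Every map used is natural in $A$.
\end{proof}

\begin{thebibliography}{KSW16}

\bibitem[Ati62]{Atiyah}
M.~F. Atiyah, \emph{Vector bundles and the K\"unneth formula}, Topology \textbf{1} (1962), 245--248.

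\bibitem[BLP23]{BLP}
U.~Bunke, M.~Land, and U.~Pennig, \emph{A survey on operator $K$-theory via homotopical algebra}, arXiv:2311.17191.

\bibitem[Kar80]{Karoubi}
M.~Karoubi, \emph{Th\'eorie de Quillen et homologie du groupe orthogonal}, Ann. of Math. (2) \textbf{112} (1980), 207--257.

\bibitem[KSW16]{KSW}
M.~Karoubi, M.~Schlichting, and C.~Weibel, \emph{The Witt group of real algebraic varieties}, J. Topol. \textbf{9} (2016), 1257--1302.

\bibitem[LN18]{LN}
M.~Land and T.~Nikolaus, \emph{On the relation between K- and L-theory of $C^*$-algebras}, Math. Ann. \textbf{371} (2018), 517--563; arXiv:1608.02903.

\bibitem[LNS23]{LNS}
M.~Land, T.~Nikolaus, and M.~Schlichting, \emph{L-theory of $C^*$-algebras}, Proc. Lond. Math. Soc. (3) \textbf{127} (2023); arXiv:2208.10556. Numbering refers to the arXiv version.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mat16]{Mathew}
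A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 1--29.

\bibitem[Mil98]{Miller}
J.~G. Miller, \emph{Signature operators and surgery groups over $C^*$-algebras}, K-Theory \textbf{13} (1998), 363--402.

\bibitem[Nik16]{Nikolaus}
T.~Nikolaus, \emph{Stable $\infty$-operads and the multiplicative Yoneda lemma}, arXiv:1608.02901.

\bibitem[Ran80]{Ranicki80}
A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. (3) \textbf{40} (1980), 87--192.

\bibitem[Ran81]{Ranicki81}
A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Mathematical Notes 26, Princeton University Press, 1981.

\bibitem[Ros95]{Rosenberg}
J.~Rosenberg, \emph{Analytic Novikov for topologists}, in: Novikov conjectures, index theorems and rigidity, Vol.~1, London Math. Soc. Lecture Note Ser. 226, Cambridge University Press, 1995, 338--372.

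\bibitem[Sch17]{Schlichting}
M.~Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017), 1729--1844.

\bibitem[Sch82]{Schochet}
C.~Schochet, \emph{Topological methods for $C^*$-algebras II: geometric resolutions and the K\"unneth formula}, Pacific J. Math. \textbf{98} (1982), 443--458.

\bibitem[Sch93]{Schroeder}
H.~Schr\"oder, \emph{K-theory for real $C^*$-algebras and applications}, Pitman Research Notes in Mathematics 290, Longman, 1993.

\end{thebibliography}

\end{document}
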